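\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Cahn-Hilliard Equation with Nonlocal Singular Free Energies:\\ the Sharp Dimension for Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard equation with a singular potential and a symmetric interaction kernel comparable to $|x-y|^{-n-\alpha}$. For smooth kernels and $\alpha\in(1,2)$, Abels, Bosia and Grasselli proved that weak solutions become H\"older continuous if $n\le3$. We determine the exact range of dimensions in which continuity holds for all measurable kernels, for every $\alpha\in(0,2)$. Weak solutions are H\"older continuous for positive times if $n<2+2\alpha$, and continuous if $n=2+2\alpha$. If $n>2+2\alpha$, there is a kernel, with a coefficient that is smooth except at one point, for which a solution with smooth initial datum becomes discontinuous in finite time. The example applies to the logarithmic potential.
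\end{abstract}

\noindent{\bf Key words}: Cahn-Hilliard equation, regional fractional Laplacian, measurable kernel, logarithmic potential, finite-time singularity.

\medskip
\noindent{\bf MSC2020:} 35B44, 35B65, 35R11, 45K05, 47J35

\section{Introduction}

The Cahn-Hilliard equation describes phase separation in a binary mixture as a mass-conserving gradient flow. For singular long-range interactions, the free energy of the concentration difference $c$ is
\[
E(c)=\frac14\int_\Omega\int_\Omega (c(x)-c(y))^2k(x,y)\,dx\,dy+\int_\Omega f(c)\,dx .
\]
Here $\Omega\subset\R^n$ is a bounded Lipschitz domain, and the main example of $f$ is
\begin{equation}\label{log}
f(c)=\tfrac\theta2\big((1+c)\ln(1+c)+(1-c)\ln(1-c)\big)-\tfrac{\theta_c}2c^2,\qquad \theta,\theta_c>0 .
\end{equation}
With constant mobility, the evolution problem is
\begin{equation}\label{CH}
\begin{aligned}
&\partial_tc=\Delta\mu,\quad \mu=\LL c+f'(c)&&\text{in }\Omega\times(0,\infty),\\
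&\partial_\nu\mu=0\ \text{ on }\partial\Omega\times(0,\infty),&& c|_{t=0}=c_0,
\end{aligned}
\end{equation}
where, formally, $\LL u(x)=\operatorname{p.v.}\int_\Omega(u(x)-u(y))k(x,y)\,dy$. We assume only that $k$ is measurable and that, for some $\alpha\in(0,2)$ and $0<k_0\le k_1$,
\begin{equation}\label{k}
k(x,y)=k(y,x),\qquad k_0\le |x-y|^{n+\alpha}k(x,y)\le k_1 .
\end{equation}

Abels, Bosia and Grasselli \cite{ABG} analyzed this problem for $\alpha\in(1,2)$, $C^2$-domains, and kernels which also satisfy bounds on their derivatives up to order $n+2$. Their main theorem gives well-posedness and, if $n\le3$, H\"older continuity of $c$ for positive times. Later work treats more general operators \cite{DGL} and spectral fractional Laplacians \cite{BGS}. Strict separation from the pure phases has been proved for \eqref{log} and fractional energies in dimension two \cite{GGG,GP}; for integrable kernels it is also known in dimension three \cite{P}. Boundary regularity for the regional fractional Laplacian is studied in \cite{AFR,Fall}. To our knowledge, it has not been decided whether continuity of $c$ requires any restriction on the dimension.

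We answer this question in the class \eqref{k}: for the potential \eqref{log},
\begin{center}
\emph{all weak solutions, for all kernels, are continuous for $t>0$\\ if and only if $n\le 2+2\alpha$.}
\end{center}
In the setting of \cite{ABG} this adds $n=4$, and $n=5$ for $\alpha\ge\frac32$. In dimension three the threshold is $\alpha=\frac12$, and below it strict separation can fail as well.

The case $n<2+2\alpha$ follows quickly from the heat kernel bounds of Chen and Kumagai \cite{CK}. If $n=2+2\alpha$, the bound $\mu\in H^1$ no longer gives continuity through elliptic theory, and we have to use the evolution. For $n>2+2\alpha$ we construct a chain of impacts against the pure phases, each of which triggers a smaller and faster one. The idea of designing such a self-replicating cascade is borrowed from Tao's work on an averaged Navier-Stokes equation \cite{Tao}. For singularities of parabolic systems with rough coefficients, see \cite{Moo}.

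The coefficient $|x-y|^{n+\alpha}k(x,y)$ in our example is discontinuous at one point, so it violates the derivative bounds of \cite{ABG}. We do not decide whether those bounds restore continuity for $n>2+2\alpha$. Nor do we decide whether solutions are H\"older continuous when $n=2+2\alpha$.

Section~\ref{S2} contains the notation, the main results and the facts we need about $\LL$. Section~\ref{S3} deals with well-posedness and H\"older continuity, and Section~\ref{S4} with the critical dimension. The discontinuous solution is constructed in Section~\ref{S5}.

\section{Basic tools and main results}\label{S2}

\subsection{Function spaces}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the $L^2$-product, $[\,\cdot\,]_\beta$ for the H\"older seminorm, and $m(u)$ for the mean of $u$. The subscript $(0)$ indicates mean zero. The dual $H^{-1}_{(0)}$ of $H^1_{(0)}$ has the Hilbert norm $\|u\|_{-1}=\|\nabla\Delta_N^{-1}u\|_2$, where $\Delta_N$ is the Neumann Laplacian. Balls are intersected with the domain. We put
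\[
\sigma=2+\alpha,\qquad \E(u,v)=\frac12\int_\Omega\int_\Omega(u(x)-u(y))(v(x)-v(y))k(x,y)\,dx\,dy,
\]
and define $\LL$ as the operator of the form $\E$ on $H^{\alpha/2}(\Omega)$.

\subsection{Weak formulation and main results}

\begin{assumption}\label{A}
The function $f\in C([a,b])\cap C^2((a,b))$ satisfies $f'(a+)=-\infty$, $f'(b-)=+\infty$ and $f''\ge-d$ for some $d\ge0$.
\end{assumption}

We set $f=+\infty$ outside $[a,b]$ and let $\phi(s)=f(s)+\frac d2s^2$, which is convex.

\begin{definition}
A weak solution of \eqref{CH} is a pair with $c\in L^\infty(0,\infty;H^{\alpha/2})$, $\partial_tc\in L^2(0,\infty;H^{-1}_{(0)})$, $\mu\in L^2(0,T;H^1)$ for all $T>0$, and $c(0)=c_0$, such that for a.e.\ $t$ we have $f'(c)\in L^2$ and
\[
\partial_tc=\Delta_N\mu,\qquad (\mu,\varphi)=\E(c,\varphi)+(f'(c),\varphi)\quad\forall\varphi\in H^{\alpha/2}(\Omega).
\]
\end{definition}

\begin{theorem}\label{T1}
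Let \eqref{k} and Assumption~\ref{A} hold, and let $c_0\in H^{\alpha/2}(\Omega)$ satisfy $E(c_0)<\infty$ and $m(c_0)\in(a,b)$. Then \eqref{CH} has a unique weak solution. It belongs to $BC([0,\infty);H^{\alpha/2})$ and satisfies
\begin{equation}\label{en}
E(c(T))+\int_0^T\|\nabla\mu\|_2^2\,dt=E(c_0)\qquad\text{for all }T>0 .
\end{equation}
For $\kappa(t)=(t/(1+t))^{1/2}$ and every $p\in[2,\infty)$ with $H^1\hookrightarrow L^p$,
\begin{gather*}
\kappa\mu\in L^\infty(0,\infty;H^1),\qquad \kappa f'(c)\in L^\infty(0,\infty;L^p),\\
\kappa\partial_tc\in L^\infty(0,\infty;H^{-1}_{(0)})\cap L^2(0,\infty;H^{\alpha/2}).
\end{gather*}
For data of a fixed mean, $c_0\mapsto c(t)$ is continuous from $H^{\alpha/2}$ to $H^\gamma$, $\gamma<\alpha/2$. Moreover:
\begin{itemize}
\item[(i)] If $n<2+2\alpha$, then $\kappa c\in L^\infty(0,\infty;C^\beta(\overline\Omega))$ for some $\beta=\beta(\Omega,\alpha,k_0,k_1)>0$.
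\item[(ii)] If $n=2+2\alpha$, then $c\in C(\overline\Omega\times(0,\infty))$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $n>2+2\alpha$ and $\Omega=\{|x|<2\}$. Let $f$ be an even function satisfying Assumption~\ref{A} on $[-1,1]$, for instance \eqref{log}. Then there exist a kernel satisfying \eqref{k}, with $|x-y|^{n+\alpha}k(x,y)$ smooth away from $(0,0)$, a datum $c_0\in C_0^\infty(\Omega)$ with $m(c_0)=0$ and $\|c_0\|_\infty<1$, and a time $T_*>0$ with the following properties. The essential oscillation of $c$ in every neighborhood of $(0,T_*)$ is at least $1$, and $\|c\|_{L^\infty(\Omega\times I)}=1$ for every open interval $I\ni T_*$.
\end{theorem}

\subsection{Results on the nonlocal operator $\LL$}

The set $\overline\Omega$ is an $n$-set. By \cite[Theorems 1.1 and 4.14]{CK}, the semigroup $P_s=e^{-s\LL}$ therefore has a kernel $p_s$ such that, for some $\delta\in(0,\alpha)$ and all $0<s\le1$,
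\begin{equation}\label{hk}
\begin{aligned}
p_s(x,y)&\le Cs^{-n/\alpha}\big(1+s^{-1/\alpha}|x-y|\big)^{-n-\alpha},\\
|p_s(x,y)-p_s(x',y)|&\le Cs^{-(n+\delta)/\alpha}|x-x'|^\delta .
\end{aligned}
\end{equation}
The bounds for $s=1$ persist for $s>1$. Taking a weighted geometric mean and decreasing $\delta$, we may multiply the second bound by $(1+s^{-1/\alpha}|x-y|)^{-n-\alpha/2}$ when $|x-x'|\le s^{1/\alpha}$. Hence, for $s\le1$, $1\le p\le p'\le\infty$ and $0<\beta\le\delta$,
\begin{equation}\label{sm}
\|P_sh\|_{p'}\le Cs^{-\frac n\alpha(\frac1p-\frac1{p'})}\|h\|_p,\qquad [P_sh]_\beta\le Cs^{-(\beta+n/p)/\alpha}\|h\|_p .
\end{equation}
We also use the bound $C\max\{1,s^{-n/2}\}e^{-|x-y|^2/(Cs)}$ for the kernel of $e^{s\Delta_N}$ (see \cite[Section 3.2]{Dav}).

\begin{lemma}\label{ell}
Let $g\in L^2(\Omega)$, and let $u$ minimize $\frac12\E(u,u)+\int_\Omega(\phi(u)-gu)\,dx$. Then $\phi'(u)\in L^2$ and $\LL u+\phi'(u)=g$. Every solution of this equation satisfies
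\begin{equation}\label{tr}
\|(|\phi'(u)|-\lambda)_+\|_p\le\|(|g|-\lambda)_+\|_p\qquad(\lambda\ge0,\ 2\le p<\infty).
\end{equation}
\end{lemma}

\begin{proof}
The resolvents of $\phi'$ are $1$-Lipschitz maps of $\R$, so they do not increase $\E$. By \cite[Proposition 2.17]{Br}, $\LL+\phi'$ is maximal monotone in $L^2$. It therefore equals the subgradient of $\frac12\E+\int\phi$, which gives the equation.

Test the equation with $\Theta=\operatorname{sgn}\phi'(u)\,\min\{(|\phi'(u)|-\lambda)_+,R\}^{p-1}$. This is a nondecreasing Lipschitz function of $u$, so $\E(u,\Theta)\ge0$. Thus
\[
\int_\Omega(|\phi'(u)|-\lambda)_+|\Theta|\le\int_\Omega(|g|-\lambda)_+|\Theta| .
\]
Apply H\"older's inequality and let $R\to\infty$.
\end{proof}

\section{Well-posedness and H\"older continuity}\label{S3}

We prove all of Theorem~\ref{T1} except (ii). Well-posedness rests on monotone operator theory, as in \cite{ABG}. Let $m=m(c_0)$. By Ehrling's lemma there is $\Lambda>0$ with
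\[
d\|v\|_2^2\le\tfrac12\E(v,v)+\Lambda\|v\|_{-1}^2\qquad\text{for }v\in H^{\alpha/2}_{(0)} .
\]
So $E+\frac\Lambda2\|\cdot-m\|_{-1}^2$ is convex and lower semicontinuous on $m+H^{-1}_{(0)}$. We write $\xi\in\partial E(c)$ if
\begin{equation}\label{sub}
E(u)\ge E(c)+(\xi,u-c)_{-1}-\tfrac\Lambda2\|u-c\|_{-1}^2\qquad\text{for all }u\in m+H^{-1}_{(0)}.
\end{equation}

If $\mu=\LL c+f'(c)\in H^1$ with $f'(c)\in L^2$, then $-\Delta_N\mu\in\partial E(c)$ by convexity of $\phi$. Conversely, let $-\Delta_N\mu_0\in\partial E(c)$ with $\mu_0\in H^1_{(0)}$. Apply \eqref{sub} to $c+s(u-c)$ and let $s\downarrow0$. This shows that $c$ minimizes the functional of Lemma~\ref{ell}, with $g=\mu_0+dc$, among functions of mean $m$. The minimal value is a finite convex function of $m\in(a,b)$, so there is a Lagrange multiplier $\ell\in\R$. Lemma~\ref{ell} then gives $\LL c+f'(c)=\mu:=\mu_0+\ell$.

Now test this equation with $c-m$ and use $|\phi'(s)|\le C\phi'(s)(s-m)+C$. This bounds $\|\phi'(c)\|_1$, and hence $|\ell|$, by $C(1+\|\nabla\mu\|_2)$. Together with \eqref{tr} we obtain
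\begin{equation}\label{mu}
\|\mu\|_{H^1}+\|f'(c)\|_p+\|\LL c\|_p\le C(1+\|\nabla\mu\|_2)
\end{equation}
for $p$ as in the theorem.

Weak solutions are thus exactly the solutions of $\partial_tc+\partial E(c)\ni0$. Existence, uniqueness, \eqref{en} and continuous dependence in $H^{-1}_{(0)}$ follow from \cite[Theorem 3.6, Lemma 3.3 and Proposition 3.12]{Br}. Interpolation gives continuous dependence in $H^\gamma$. By compactness $c$ is continuous in $L^2$, so $\int f(c)$ is continuous in time. By \eqref{en}, so is $\E(c,c)$, and hence $c\in BC([0,\infty);H^{\alpha/2})$.

The quotient $v=(c(\cdot+h)-c)/h$ satisfies
\begin{equation}\label{dq}
\tfrac{d}{dt}\|v\|_{-1}^2+\E(v,v)\le2\Lambda\|v\|_{-1}^2,\qquad\int_0^\infty\|v\|_{-1}^2\,dt\le E(c_0)-\inf E .
\end{equation}
Multiply the first inequality by $\kappa^2$, integrate, and let $h\to0$. This gives the bounds on $\kappa\partial_tc$, and \eqref{mu} gives those on $\kappa\mu$ and $\kappa f'(c)$.

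Finally, if $n<2+2\alpha$, there is an admissible $p>n/\alpha$. We have
\begin{equation}\label{rep}
c=P_1c+\int_0^1P_s\LL c\,ds .
\end{equation}
By \eqref{sm}, $[c]_\beta\le C(1+\|\LL c\|_p)$ for $0<\beta<\min\{\delta,\alpha-n/p\}$. This proves (i).\qed

\section{Continuity in the critical dimension}\label{S4}

\subsection{The linear equation}

Here we only assume $n\ge3$. Let $(e_i)$ be an orthonormal basis of $H^{-1}_{(0)}$ with $\E(e_i,\cdot)=\lambda_i(e_i,\cdot)_{-1}$ on $H^{\alpha/2}_{(0)}$. For $F\in L^2$ put $G_sF=\sum_ie^{-\lambda_is}(F,e_i)e_i$. Expanding a weak solution in this basis gives, for $0<t'<t_0$,
\begin{equation}\label{duh}
c(t_0)=m-G_{t_0-t'}\Delta_N^{-1}(c(t')-m)-\int_{t'}^{t_0}G_{t_0-t}\,f'(c(t))\,dt .
\end{equation}

\begin{lemma}\label{lin}
For $0<r\le1$, $s=r^\sigma$ and $x\in\overline\Omega$,
\[
\sup_{B_r(x)}|G_sF|+r^\delta[G_sF]_{\delta,B_r(x)}\le Cr^{-2-\alpha/2}\Big(\int_\Omega\frac{F(y)^2}{(r+|x-y|)^{n-\alpha}}\,dy\Big)^{1/2}.
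\]
\end{lemma}

\begin{proof}
We use the perturbation method of Davies \cite{Dav} with a polynomial weight. Translate $x$ to $0$ and dilate by $1/r$. This preserves \eqref{k} and reduces the claim to $r=1$. The dilated domains are uniformly Lipschitz, so the constants below do not depend on the dilation.

\emph{Step 1.} Let $X=H^{\alpha/2}\times H^1$ (complex valued), $|z|=1$ and $|\arg z|\le3\pi/4$. Suppose $(u,w)\in X$ solves
\begin{equation}\label{res}
\LL u-w=g_1,\qquad zu-\Delta_Nw=g_2,\qquad g=(g_1,g_2)\in X^* .
\end{equation}
Test with $\bar u$ and $\bar w$, and eliminate $\int w\bar u$. This gives
\[
\big|\bar z\,\E(u,\bar u)+\|\nabla w\|_2^2\big|\le C\|g\|\,\|(u,w)\|_X .
\]
By the restriction on $z$, the same bound holds for $\E(u,\bar u)+\|\nabla w\|_2^2$. The equations also give $\|u\|_{(H^1)^*}\le\|\nabla w\|_2+\|g\|$ and $\|w\|_{(H^{\alpha/2})^*}\le C(\E(u,\bar u)^{1/2}+\|g\|)$. Interpolating to control the $L^2$-norms, we conclude that $\|(u,w)\|_X\le C\|g\|$.

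\emph{Step 2.} Let $g=(-F,0)$, so that $u=-\sum_i(z+\lambda_i)^{-1}(F,e_i)e_i$. Put $\zeta(y)=(1+\eps|y|)^{(\alpha-n)/2}$ and $U=\zeta u$. Then $(U,\zeta w)$ solves \eqref{res} with right-hand side $(-\zeta F,0)$ plus two commutators. The one from $\Delta_N$ has norm at most $C\eps\|\zeta w\|_{H^1}$. With $\varrho=\zeta(x)/\zeta(y)$, the other is
\[
\E(U,\varphi)-\E(u,\zeta\varphi)=\tfrac12\iint\big[(\varrho-1)U(y)\varphi(x)+(\varrho^{-1}-1)U(x)\varphi(y)\big]k .
\]
Where $|x-y|\le1/\eps$, write the bracket as
\[
(\varrho-1)\big(U(y)\varphi(x)-U(x)\varphi(y)\big)+(\varrho+\varrho^{-1}-2)U(x)\varphi(y),
\]
and use $|\varrho-1|\le C\eps|x-y|$. This part is at most $C\eps^{\alpha/2}\|U\|_{H^{\alpha/2}}\|\varphi\|_{H^{\alpha/2}}$.

Where $|x-y|>1/\eps$, integration against $k$ is dominated by $C\eps^\alpha$ times the Hardy-Littlewood maximal operator. This operator is bounded on $L^2(\zeta^2dx)$ uniformly in $\eps$, because $\zeta^2$ is an $A_2$-weight \cite[Chapter V]{St}. So this part is at most $C\eps^\alpha\|U\|_2\|\varphi\|_2$.

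Fixing $\eps$ small, we get $\|\zeta u\|_2+\|\zeta w\|_2\le C\|\zeta F\|_2$ from Step 1. A further dilation by $|z|^{1/\sigma}$ extends this to $|z|\ge1$, with a constant that grows polynomially in $|z|$.

\emph{Step 3.} Let $u_j=\partial_s^jG_sF|_{s=1}$ and $w_j=\LL u_j$. Up to a constant factor, these are the integrals of $z^je^zu$ and $z^je^zw$ over the boundary of $\{|z|>1,\ |\arg z|<3\pi/4\}$. Hence $\|\zeta u_j\|_2+\|\zeta w_j\|_2\le C_j\|\zeta F\|_2$ for all $j$. Since $\Delta_Nw_j=u_{j+1}$, we have
\[
u_j=(1+\LL)^{-1}(u_j+w_j),\qquad w_j=(1-\Delta_N)^{-1}(w_j-u_{j+1}).
\]
By the heat kernel bounds, both resolvents have kernels bounded by $C\min\{|x-y|^{\alpha-n},|x-y|^{-n-\alpha}\}$. Also $\int_{|y|>1}|y|^{-n-\alpha/2}|h|\le C\|\zeta h\|_2$. So bounds for $u_j,w_j,u_{j+1}$ in $L^p(B_{R+1})$ give bounds for $u_j,w_j$ in $L^{p'}(B_R)$, where $1/p'=(1/p-\alpha/(2n))_+$. Finitely many steps bound $u_0$ and $w_0$ in $L^\infty(B_4)$ by $C\|\zeta F\|_2$. The weighted form of the second estimate in \eqref{hk}, applied to $u_0=\int_0^\infty e^{-s}P_s(u_0+w_0)\,ds$, then bounds $[u_0]_{\delta,B_1}$.
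\end{proof}

\subsection{Proof of Theorem~\ref{T1}(ii)}

Let $n=2+2\alpha$. Then $q:=n/\alpha=2n/(n-2)$ and $n-\alpha=\sigma$. Fix a compact interval $I\subset(0,\infty)$ and a point $(x,t_0)\in\overline\Omega\times I$. Constants may depend on the solution and on $I$, but not on $(x,t_0)$. Put
\[
r_i=2^{-i},\qquad B^i=B_{r_i}(x),\qquad t_i=t_0-r_i^\sigma,\qquad I_i=(t_i,t_{i+1}),
\]
for $i\ge i_0$, where $r_{i_0}^\sigma\le\min\{1,\frac12\min I\}$. With $F=f'(c)$, define
\begin{align*}
N_l(t)&=r_l^\alpha\Big(\fint_{B^l}F(t)^2\Big)^{1/2},\\
\omega_l(t)&=r_l^\alpha+\inf\{\|\mu_1\|_q+r_l^\alpha\|\mu_2\|_\infty:\ \mu(t)=\mu_1+\mu_2\}.
\end{align*}
By \eqref{mu}, $\omega_l$, $\|F\|_q$ and $\|\LL c\|_q$ are bounded. Fix $0<\eps<(b-a)/10$ and let $J_i=[a+i\eps,b-i\eps]$. The first lemma says that $F$ is very small on a ball where the mean of $c$ is away from the pure phases.

\begin{lemma}\label{fix}
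For a.e.\ $t$ we have $N_l(t)\le C\omega_l(t)$. If $\fint_{B^l}c(t)\in J_2$, then $N_l(t)\le C_{\eps,P}(r_l^\alpha+\omega_l(t)^P)$ for every $P\ge1$.
\end{lemma}

\begin{proof}
Write $r=r_l$ and $\omega=\omega_l(t)$. Apply \eqref{tr} with $g=\mu+dc$ and $\lambda=\|\mu_2\|_\infty+d\|c\|_\infty$. It shows that $F$, and hence $\LL c$, has a splitting $h_1+h_2$ with $\|h_1\|_q+r^\alpha\|h_2\|_\infty\le C\omega$. This gives the first claim.

For the second, we may assume that $\omega$ is small. Split $\LL c$ in this way and put $c_1=\int_0^{r^\alpha}P_sh_1\,ds$. By \eqref{sm}, $\|c_1\|_p\le C_p\,\omega r^{n/p}$ for $q\le p<\infty$. For $r^\alpha\le s\le1$ and $\vartheta=\delta/(2\alpha)$, we have
\[
\|P_{s/2}\LL c\|_\infty\le C\min\{s^{-1},\omega r^{-\alpha}\}\le Cs^{-1}(\omega s/r^\alpha)^\vartheta .
\]
So \eqref{rep} and \eqref{sm} give
\[
\operatorname*{osc}_{B^l}(c-c_1)\le Cr^\delta+C\omega+C\int_{r^\alpha}^1(r^\alpha/s)^{2\vartheta}(\omega s/r^\alpha)^\vartheta\,\frac{ds}s\le C\omega^\vartheta .
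\]
Thus $\{y\in B^l:c(y)\notin J_1\}$ is contained in $\{|c_1|>\eps/2\}$, and its measure is at most $C\omega^pr^n$. On the rest of $B^l$ we have $|F|\le C_\eps$. H\"older's inequality yields $N_l\le C(r^\alpha+\omega^{p(1/2-1/q)})$, and $p$ is arbitrarily large.
\end{proof}

Let $p_0=\sigma/\alpha>2$ and $D(t)=1+\|\partial_tc(t)\|_{H^{\alpha/2}}^2$. Since $D\in L^1_{\rm loc}(0,\infty)$, the numbers $\epsilon_j=\sup_{t_0\in I}\int_{t_j}^{t_0}D\,dt$ tend to zero.

\begin{lemma}\label{sum}
For every $\gamma>0$, uniformly in $t_0\in I$,
\[
\lim_{j\to\infty}\ \sum_{l\ge j}\sum_{i\ge l}2^{-\gamma(i-l)}\fint_{I_i}\omega_l^{2p_0}\,dt=0 .
\]
\end{lemma}

\begin{proof}
We have $\mu=e^{\varrho^2\Delta_N}\mu-\int_0^{\varrho^2}e^{s\Delta_N}\partial_tc\,ds$ and $H^{\alpha/2}\hookrightarrow L^{2n/\sigma}$. Hence $\|\mu\|_\infty\le C\varrho^{-\alpha}+C\varrho^{1-\alpha/2}D^{1/2}$ for $\varrho\le1$. The choice $\varrho=D^{-1/\sigma}$ gives $\omega_l^{p_0}\le Cr_l^\sigma D$. Since $\omega_l$ is also bounded, for $i\ge l\ge j$ and $0<\vartheta\le1$ we have
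\begin{equation}\label{w1}
\fint_{I_i}\omega_l^{p_0}\,dt\le C\big(2^{\sigma(i-l)}\epsilon_j\big)^\vartheta .
\end{equation}

Next we bound the supremum of $\omega_l$ on $I_i$. Let $Y=\|\partial_tc\|_{-1}^2$ and, for $t<t'\le t_0$, let $v=(c(t')-c(t))/(t'-t)$. By \eqref{sub} and \eqref{en}, for a.e.\ $t$,
\[
(\partial_tc(t),v)_{-1}\ge\fint_t^{t'}Y-C(t'-t),\qquad \|v\|_{-1}^2\le\fint_t^{t'}Y .
\]
By \eqref{dq}, $e^{-2\Lambda t}Y$ has a nonincreasing representative. So for a large $C$ the function $\widetilde Y=Y-Ct$ is bounded and nonincreasing, and
\[
\|\partial_tc(t)-v\|_{-1}^2\le\widetilde Y(t)-\widetilde Y(t').
\]
Put $\xi_h^2=\widetilde Y(t_h)-\widetilde Y(t_{h+4})$, so that $\sum_h\xi_h^2\le C$. For $t\in I_h\cup I_{h+1}$, use the last inequality with $t'=t_{h+3}$ and with $t'=t_{h+4}$, and subtract. It follows that $\partial_tc(t)$ is within $C\xi_h$, in $H^{-1}_{(0)}$, of the mean of $\partial_tc$ over $I_{h+3}$. Hence $\|\nabla\mu(t)-\nabla\mu(t')\|_2\le C\sum_{h=l}^i\xi_h$ for a.e.\ $t\in I_i$ and $t'\in I_l$. By Sobolev's inequality,
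\[
\omega_l(t)\le\omega_l(t')+Cr_l^\alpha+C\sum_{h=l}^i\xi_h .
\]
Average over $t'\in I_l$ and put $y_h=\xi_h+(\int_{I_h}D)^{1/p_0}$. We obtain
\[
\operatorname*{ess\,sup}_{I_i}\omega_l^{p_0}\le C(1+i-l)^{p_0}\sum_{h=l}^iy_h^{p_0},\qquad\sum_hy_h^{p_0}\le C .
\]
Multiply this by \eqref{w1} with $\vartheta\sigma\le\gamma/2$. The double sum is then at most $C\epsilon_j^\vartheta$.
\end{proof}

We now show that the means $m_j=\fint_{B^j}c(t_0)$ converge uniformly in $(x,t_0)$. Use \eqref{duh} with $t'=t_{i_0}$. By Lemma~\ref{lin}, the second term there is bounded in $C^\delta(\overline\Omega)$. For $t\in I_i$ we claim that
\[
\Big|\Big(\fint_{B^{j+1}}-\fint_{B^j}\Big)G_{t_0-t}F(t)\Big|\le\frac{C2^{-\delta(j-i)_+}}{r_i^\sigma}\Big(r_i^{\alpha/2}+\sum_{l=i_0}^{\min\{i,j\}}2^{-\alpha(i-l)/2}N_l(t)\Big).
\]
If $i<j$, use the H\"older bound of Lemma~\ref{lin} and split the weighted integral into dyadic annuli. If $i\ge j$, first average the pointwise bound over $B^j$, using
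\[
\fint_{B^j}|x'-y|^{\alpha-n}dx'\le C(r_j+|x-y|)^{\alpha-n},
\]
and then split in the same way. Integrating in time, with $\gamma=\min\{\delta,\alpha/4\}$, we find
\begin{equation}\label{inc}
|m_{j+1}-m_j|\le Cr_j^\gamma+C\sum_{l=i_0}^j2^{-\gamma(j-l)}R_l,\qquad R_l=\sum_{i\ge l}2^{-\gamma(i-l)}\fint_{I_i}N_l\,dt .
\end{equation}
The first part of Lemma~\ref{fix}, H\"older's inequality and Lemma~\ref{sum} show that $R_l\to0$ uniformly.

For $t\in(t_l,t_0)$, Sobolev's inequality gives
\[
\Big|\fint_{B^l}c(t)-m_l\Big|\le Cr_l^{-\sigma/2}\int_t^{t_0}D^{1/2}\le C\epsilon_l^{1/2}.
\]
So if $l$ is large and $m_l\in J_3$, the second part of Lemma~\ref{fix} applies on $(t_l,t_0)$. With $P=2p_0$ it gives $R_l\le R_l^*$, where $\sum_{l\ge j}R_l^*\to0$ uniformly by Lemma~\ref{sum}.

By \eqref{inc}, there is therefore an index $j_0$, independent of $(x,t_0)$, with two properties. First, $|m_{j+1}-m_j|\le\eps$ for $j\ge j_0$. Second, if $j_0\le j_1\le j$ and $m_{j_1},\dots,m_j\in J_3$, then
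\[
\sum_{i=j_1}^j|m_{i+1}-m_i|\le Cr_{j_1}^\gamma+C\sum_{l<j_1}2^{-\gamma(j_1-l)}R_l+C\sum_{l\ge j_1}R_l^*\le\eps .
\]
By induction, once $(m_j)_{j\ge j_0}$ enters $J_4$, it moves by at most $\eps$. Until then it stays within $4\eps$ of one and the same endpoint of $[a,b]$. Thus $|m_j-m_{j'}|\le6\eps$ for $j,j'\ge j_0$. Since $\eps$ is arbitrary, the continuous functions $m_j(x,t_0)$ converge uniformly on $\overline\Omega\times I$. By Lebesgue's theorem, their limit is $c$.\qed

\section{Proof of Theorem~\ref{T2}}\label{S5}

We first study a system of three constrained ODEs which turns an input signal into a faster copy of itself. We then place a rescaled version of this system on each of a sequence of shrinking annuli, with each output serving as the next input. A weighted estimate shows that the solution of \eqref{CH} follows all these systems.

\subsection{A finite-dimensional system}

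For measurable inputs $|p|,|q|\le1$, consider $u=(u_1,u_2,u_3):[0,\infty)\to[-1,1]^3$, locally absolutely continuous, with
\begin{equation}\label{ode}
\begin{aligned}
\dot u_1+u_1+\ell_1&=H_1:=p-\tfrac{\theta_1}{2e}\dot u_2,\\
\dot u_2+u_2+\ell_2&=H_2:=-2e\,\dot u_1+\tfrac{\theta_2\tau}4\dot u_3,\\
\tau\dot u_3+u_3+\ell_3&=H_3:=4\dot u_2+\varsigma q .
\end{aligned}
\end{equation}
Here $\ell_i=0$ if $|u_i|<1$, and $\ell_iu_i\ge0$ if $|u_i|=1$. Put $p_*(t)=\min\{1,e^{-t}\}$.

\begin{lemma}\label{relay}
There are $\theta_0,\delta_0\in(0,\frac14]$, $T\ge2$ and $\tau_0>0$ with the following property. Let $0<\theta_1,\theta_2\le\theta_0$, $0<\tau\le\tau_0$ and $0\le\varsigma\le\delta_0/2$. Then every solution of \eqref{ode} satisfies $|\dot u_1|+|\dot u_2|+\tau|\dot u_3|\le C$. Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $s_0=0$, $p=0$ and $u(0)=(0.9,\,0.75,\,0)$;
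\item[(b)] $s_0\ge T$ and $|p(s_0+t)-p_*(t)|\le\delta_0$ for $|t|\le T$.
\end{itemize}
Then there is $s\in(s_0+T\tau,s_0+2)$ such that $|u_3(s+\tau t)-p_*(t)|\le\delta_0/2$ for $|t|\le T$.
\end{lemma}

\begin{proof}
For a.e.\ $t$, either $\ell_i=0$ or $\dot u_i=0$. Hence $|\dot u_1|$, $|\dot u_2|$ and $\tau|\dot u_3|$ are bounded by the corresponding $1+|H_i|$. For $\theta_0\le\frac14$, these three inequalities give $|\dot u_2|\le25$ and the stated bound. Also $|\ell_1|\le(|H_1|-1)_+\le C\theta_0$, so
\[
\dot u_1+u_1=p+O(\theta_0),\qquad H_2=-2e\,\dot u_1+O(\theta_0).
\]
By monotonicity, two constrained solutions of $\dot y+y+\ell=H$ with right-hand sides $H,\tilde H$ satisfy
\begin{equation}\label{con}
|y-\tilde y|(t)\le2e^{-(t-t')}+\sup_{(t',t)}|H-\tilde H|\qquad(t>t'),
\end{equation}
and the first term can be dropped if they agree at $t'$.

We claim that there is $t'\in[s_0,s_0+\frac34]$ with
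\begin{equation}\label{pre}
0.7\le u_2(t')\le0.8,\qquad H_2\ge\tfrac32\ \text{ a.e.\ on }[t',t'+\tfrac34].
\end{equation}
In case (a), $H_2=1.8\,e^{1-t}+O(\theta_0)$, and we take $t'=0$.

In case (b), shift $s_0$ to $0$ and put $\eps=\theta_0+\delta_0+e^{-T/2}$. On $[-T/2,T]$ we have $\dot u_1=-t_+e^{-t}+O(\eps)$, so $H_2=2t_+e^{1-t}+O(\eps)$. By \eqref{con}, $u_2=t^2e^{1-t}+O(\eps)$ on $[0,1]$. Now $\frac9{16}e^{1/4}=0.722\ldots$, and $2te^{1-t}\ge1.8$ on $[\frac34,\frac32]$. So $t'=\frac34$ works once $\theta_0,\delta_0,T$ are fixed with $\eps$ small.

By \eqref{pre}, $u_2$ increases with speed between $\frac12$ and $25$ until it reaches $1$, at a time $s\in[t'+0.008,\,t'+0.6]$. It then stays at $1$ until $t'+\frac34$. On $(t',s)$ we have $H_3\ge\frac32$, so $u_3=1$ on $[t'+4\tau,s]$. On $(s,t'+\frac34)$ we have $|H_3|\le\varsigma$, so $|u_3(t)-e^{-(t-s)/\tau}|\le\varsigma$ by \eqref{con}. It suffices to take $\tau_0=0.008/(T+4)$.
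\end{proof}

\subsection{Construction of the kernel}

Write $x=(x',x'')$ with $x'\in\R^2$, and let $\vartheta$ be the polar angle of $x'$. For an integer $M\ge3$, consider the reflections across the hyperplanes $\vartheta\in\frac\pi M\mathbb Z$. We call a function \emph{odd} if each reflection changes its sign, and \emph{invariant} if each preserves it. Let $\Sigma=\{0<\vartheta<\pi/M\}$.

Let $c$ be odd with $|c|\le1$, and let $W=\Delta_N^{-1}c$, which is odd. The function
\[
\Phi=\frac{|x'|^2}4\Big(\frac{\cos(2\vartheta-\pi/M)}{\cos(\pi/M)}-1\Big)
\]
satisfies $\Delta\Phi=-1$, vanishes on $\partial\Sigma$, and has $\partial_\nu\Phi\ge0$ on $\Sigma\cap\partial\Omega$. By comparison, $|W|\le\Phi\le C(n)|x|^2/M^2$ in $\Sigma\cap\Omega$. Interior estimates on balls of radius $|x|/M$ give $|\nabla W|\le C(n)|x|/M$ for $|x|\le1$. We put $N=n+3$ and fix $M\ge8N$ so large that always
\begin{equation}\label{grad}
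2N|\nabla W(x)|\le|x|\qquad\text{for }|x|\le1 .
\end{equation}

A \emph{cell} is an odd function $\chi$ with values in $\{0,\pm1\}$. If $S=\{\chi\ne0\}$, we write $\av c_\chi=|S|^{-1}\int c\chi$. Let $A=\{\frac12<|x|<1\}$.

\begin{lemma}\label{cells}
For every $\tau>0$ there are cells $\chi_1,\chi_2,\chi_3$, with disjoint supports $S_i$, and odd Lipschitz functions $\Psi_i$, compactly supported in $A$, such that $\Delta\Psi_i=\chi_i$. The matrix $\Gamma_{ij}=\int\nabla\Psi_i\cdot\nabla\Psi_j$ satisfies
\begin{gather*}
\Gamma_{13}=0,\qquad\Gamma_{12}=2e\,\Gamma_{22},\qquad\Gamma_{23}=-\tfrac4\tau\Gamma_{33},\\
\theta_1:=\frac{\Gamma_{12}^2}{\Gamma_{11}\Gamma_{22}}\in[\tfrac{\theta_0}4,\theta_0],\qquad\theta_2:=\frac{\Gamma_{23}^2}{\Gamma_{22}\Gamma_{33}}\in[\tfrac{\theta_0}4,\theta_0].
\end{gather*}
\end{lemma}

\begin{proof}
Take two disjoint congruent balls compactly contained in $A\cap\Sigma$. In each, let $s$ be the distance to the center and $d\varrho=ds/(|\mathbb S^{n-1}|s^{n-1})$. For a closed interval $I$ of positive radii and small $v>0$, consider the two shells of volume $v$ inside $\{s\in I\}$ that touch its inner and outer boundary. Let $\chi_{I,v}$ equal $1$ on the inner shell, $-1$ on the outer shell, and $0$ elsewhere.

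The mass function $\mathfrak m(s)$, the integral of $\chi_{I,v}$ over the ball of radius $s$, vanishes outside $I$, lies in $[0,v]$, and equals $v$ between the shells. So the radial potential of $\chi_{I,v}$ is compactly supported. Two such potentials in the same ball have Dirichlet product $\int\mathfrak m\tilde{\mathfrak m}\,d\varrho$.

Choose $I'$ in the interior of $I$ with $\varrho(I')=\theta_0\varrho(I)$. Let $\chi_1=\chi_{I,v_1}$ in the first ball and $\chi_3=-\chi_{I',v_3}$ in the second. Let $\chi_2=\chi_{I',v_2}$ in the first ball and $\chi_2=\chi_{I,\sqrt{\theta_0}v_2}$ in the second. Extend all three by odd reflection. Then $\Gamma_{13}=0$. As $v_i\to0$, up to factors $2M\varrho(I)(1+o(1))$,
\[
\Gamma_{11}=v_1^2,\quad\Gamma_{12}=\theta_0v_1v_2,\quad\Gamma_{22}=2\theta_0v_2^2,\quad\Gamma_{23}=-\theta_0^{3/2}v_2v_3,\quad\Gamma_{33}=\theta_0v_3^2 .
\]
Thus $\theta_1,\theta_2\to\theta_0/2$. Moreover, $\Gamma_{23}$ is exactly linear in $v_2$, and $\Gamma_{12}$ in $v_1$. Given a small $v_3$, we choose $v_2$ and then $v_1$ to obtain the two identities.
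\end{proof}

Let $0<\epsilon\le\frac18$ and $\tau=\epsilon^\sigma$. Set
\[
\gamma_1=\Gamma_{11},\qquad\gamma_2=\Gamma_{22},\qquad\gamma_3=\Gamma_{33}/\tau,\qquad\gamma'=\epsilon^{n-\alpha}\gamma_1 .
\]
Lemma~\ref{cells} gives
\[
\varsigma:=\frac{\gamma'}{\gamma_3}=\frac{64e^2}{\theta_1\theta_2}\,\epsilon^{\,n-2-2\alpha}.
\]
This is where the hypothesis $n>2+2\alpha$ is needed. It lets us fix $\epsilon$, and with it the cells, so that $\tau\le\tau_0$ and $\varsigma\le\delta_0/2$. System \eqref{ode} is then equivalent to
\begin{equation}\label{ode2}
(\Gamma\dot u)_i+\gamma_iu_i+\lambda_i=g_i,\qquad g=(\gamma_1p,\,0,\,\gamma'q),
\end{equation}
where $\lambda_i$ is a positive multiple of $\ell_i$. This is a forced convex gradient flow for the scalar product $\Gamma$, so it is uniquely solvable \cite[Theorem 3.6]{Br}.

A kernel $J$ acts by $Jc(x)=\int(c(x)-c(y))J(x,y)\,dy$. We use two kinds of bounded, symmetric, nonnegative kernels.
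\begin{itemize}
\item For bounded invariant $V\ge0$, let $J_V=V(x)V(y)/\int V$. If $c$ is odd, then $J_Vc=Vc$.
\item For cells $\chi,\chi'$ with supports $S,S'$, let
\[
J_{\chi,\chi'}=\frac2{|S||S'|}\big(1_{\{\chi(x)\chi'(y)=1\}}+1_{\{\chi'(x)\chi(y)=1\}}\big).
\]
If $c$ is odd, then
\[
J_{\chi,\chi'}c=\frac{1_Sc-\av c_{\chi'}\chi}{|S|}+\frac{1_{S'}c-\av c_\chi\chi'}{|S'|}.
\]
\end{itemize}
Let $\gamma_0=\frac14\min\{1,\min_i\gamma_i/|S_i|\}$, and let $K\ge2$ be a parameter. Define
\begin{align*}
V&=\gamma_0|x|^{-\alpha}1_{\{\epsilon<|x|<1/2\}}+K1_{A\setminus\bigcup S_i}+\tfrac{\gamma_2}{|S_2|}1_{S_2}+\tfrac{\gamma_3-\gamma'}{|S_3|}1_{S_3},\\
V'&=\gamma_0|x|^{-\alpha}1_{\{1<|x|<2\}}+\tfrac{\gamma_1}{|S_1|}1_{S_1},\\
J_0&=J_V+\tfrac K2\sum_{i=1}^3|S_i|J_{\chi_i,\chi_i}+\gamma'J_{\chi_3,\chi_1(\cdot/\epsilon)} .
\end{align*}
From now on $r_j=\epsilon^j$ and $A_j=r_jA$ for $j\ge0$. Put
\[
J(x,y)=J_{V'}(x,y)+\sum_{j\ge0}r_j^{-n-\alpha}J_0(x/r_j,y/r_j).
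\]
Write $\av c_{ij}=\av c_{\chi_i(\cdot/r_j)}$. For odd $c$ we have $Jc=\gamma_0|x|^{-\alpha}c$ outside $\bigcup_jA_j$. On $A_j$, in the variable $x/r_j\in A$,
\begin{equation}\label{Jc}
r_j^\alpha Jc=K(1-\Pi)c+\mathcal Dc-\sum_i\frac{g_i\chi_i}{|S_i|}.
\end{equation}
Here $\Pi$ is the orthogonal projection of $L^2(A)$ onto the span of the $\chi_i$, and $\mathcal D=\sum_i\gamma_i|S_i|^{-1}1_{S_i}$. The vector $g$ is that of \eqref{ode2}, with
\begin{equation}\label{inp}
p=\av c_{3,j-1}\quad(p=0\text{ if }j=0),\qquad q=\av c_{1,j+1}.
\end{equation}

For small $h>0$, replace $J_0$ and $J_{V'}$ by smooth, symmetric, nonnegative, invariant kernels at $L^1$-distance at most $h$. We take them compactly supported off the diagonal, in $\{\frac\epsilon2<|x|,|y|<1\}$ and $\{\frac12<|x|,|y|<2\}$ respectively. Call the resulting sum $\widetilde J$. For $\eta>0$, the kernel
\[
k(x,y)=|x-y|^{-n-\alpha}+\eta^{-1}\widetilde J(x,y)
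\]
satisfies \eqref{k} and has the smoothness stated in Theorem~\ref{T2}. Let $\tilde\chi_i,\widetilde\Psi_i$ be radial mollifications of $\chi_i,\Psi_i$ at scale $h$, and take
\[
c_0=0.9\,\tilde\chi_1+0.75\,\tilde\chi_2 .
\]
By uniqueness, $c$ and $\mu$ are odd. After a linear rescaling of time and of $\mu$, the function $W=\Delta_N^{-1}c$ satisfies
\begin{equation}\label{Weq}
\partial_tW=\mu=\widetilde Jc+\eta\big(\LL_0c+f'(c)\big).
\end{equation}
Here $\LL_0$, with form $\E_0$, is the operator with kernel $|x-y|^{-n-\alpha}$.

\subsection{Comparison with the finite-dimensional systems}

Let $u^j$ solve \eqref{ode2} with the inputs \eqref{inp} of the \emph{true} solution, evaluated at time $\tau^jt$. The initial values are $u^0(0)=(0.9,\,0.75,\,0)$ and $u^j(0)=0$ for $j\ge1$.

\begin{proposition}\label{cmp}
One can choose $K$, then $h$, then $\eta$, so that
\[
|\av{c(t)}_{ij}-u^j_i(t/\tau^j)|\le\delta_0/2\qquad\text{for all }t\ge0,\ j\ge0,\ i=1,2,3 .
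\]
\end{proposition}

\begin{proof}
Below, $o(1)$ denotes a quantity that can be made arbitrarily small by these successive choices, uniformly in $t$ and in the scale. Define
\[
\overline W(x,t)=\sum_{i,j}u_i^j(t/\tau^j)\,r_j^2\,\widetilde\Psi_i(x/r_j),\qquad\bar c=\Delta\overline W,\qquad w=W-\overline W,\qquad v=c-\bar c .
\]
Then $|\bar c|\le1$, $w(0)=0$ and $\Delta w=v$. Also $|w|\le C|x|^2$ and $|\nabla w|\le C|x|$, with $C$ independent of $K,h,\eta$. By Lemma~\ref{relay}, $\|\nabla\partial_t\overline W\|_2^2\le C\sum_jr_j^{n-2-2\alpha}<\infty$.

Fix $l\ge0$. Choose a smooth radial nonincreasing weight $\rho$ with $\rho=1$ on $B_{r_l}$ and $\rho=\epsilon^{N(l-j)}$ on $A_j$ for $j\le l$. We take $\rho$ constant on $\{|x|\ge\frac12\}$, with the same rescaled profile between any two consecutive annuli $A_j$, $j\le l$. Since $\epsilon\le\frac18$, we can arrange $|\nabla\rho|\le2N\rho/|x|$. Put
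\[
X=\int\rho|\nabla w|^2,\qquad Q=\int\rho|x|^{-\alpha}v^2,\qquad Z=\int\rho|x|^{-\alpha}\le Cr_l^{n-\alpha}.
\]
With $\psi=\operatorname{div}(\rho\nabla w)=\rho v+\nabla\rho\cdot\nabla w$, we have
\begin{equation}\label{Xeq}
\tfrac12X'+\int\psi\,(\mu-\partial_t\overline W)=0 .
\end{equation}

\emph{Step 1: a Hardy inequality.} Let $\varpi=\rho|x|^{-\sigma}$, so that $|\nabla\varpi|\le(2N+4)\varpi/|x|$. Since $w$ is odd, Poincar\'e's inequality in $\vartheta$ gives $M^2\int\varpi w^2|x|^{-2}\le\int\varpi|\nabla w|^2$. Insert this in the identity $\int\varpi|\nabla w|^2=-\int\varpi wv-\int w\nabla\varpi\cdot\nabla w$. As $M\ge4N+8$, we obtain
\begin{equation}\label{hardy}
\int\rho|x|^{-\sigma}|\nabla w|^2\le\frac4{M^2}\,Q .
\end{equation}

\emph{Step 2: the annuli.} On $A_j$ we have $\psi=\rho v$ with $\rho$ constant. Rescale $A_j$ to $A$ and write $u=u^j$. For fixed $K$, up to errors that vanish as $h\to0$, we may replace $v$ by $\hat v=c-\sum u_i\chi_i$ and $\partial_t\overline W$ by $\hat\mu=\sum\dot u_i\Psi_i$. Since $\int\hat\mu\chi_i=-(\Gamma\dot u)_i$, equations \eqref{Jc} and \eqref{ode2} give
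\[
Jc-\hat\mu=K(1-\Pi)\hat v+\mathcal D\hat v-(1-\Pi)\hat\mu-\sum_i\frac{\lambda_i\chi_i}{|S_i|}.
\]
The product of the last term with $\hat v$ is $\sum_i\lambda_i(u_i-\av c_{ij})$, which is nonnegative because $|\av c_{ij}|\le1$. The function $\hat\mu$ is bounded by Lemma~\ref{relay}, and $(1-\Pi)\hat v=\hat v$ outside $\bigcup S_i$. Hence
\[
\int_A\hat v\,(Jc-\hat\mu)\ge\frac K2\int_A|(1-\Pi)\hat v|^2+\int_A\mathcal D\hat v^2-\frac CK\ge4\gamma_0\int_A\hat v^2-\frac CK .
\]

Outside the annuli, $\overline W=0$ and $Jc=\gamma_0|x|^{-\alpha}v$. By \eqref{hardy}, the term containing $\nabla\rho\cdot\nabla w$ is at most $4N\gamma_0Q/M\le\gamma_0Q/2$ in absolute value. Replacing $J$ by $\widetilde J$ costs at most $ChZ$, since $|c|\le1$ and $|\psi|\le2\rho$ by \eqref{grad}. Summing over all regions, we get
\begin{equation}\label{main}
\int\psi\,(\widetilde Jc-\partial_t\overline W)\ge\frac{\gamma_0}2Q-o(1)Z .
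\end{equation}

\emph{Step 3: the terms with $\eta$.} Write $\psi=\rho(c-\check c)$, where $\check c=\bar c-\rho^{-1}\nabla\rho\cdot\nabla W$. The two terms of $\check c$ have disjoint supports, so $|\check c|\le1$ by \eqref{grad}. Therefore
\[
f'(c)(c-\check c)\ge f(c)-f(\check c)-\tfrac d2(c-\check c)^2\ge-C,\qquad\text{and so}\quad\int f'(c)\psi\ge-CZ .
\]

Fix $\beta\in(\alpha/2,1)$. Write $\partial g=g(x)-g(y)$ and $\bar\rho=\frac12(\rho(x)+\rho(y))$. Interior $C^{1,\beta}$-estimates for $W$ and the choice of $\rho$ give
\[
|\partial\check c|+|\partial\rho|/\bar\rho\le C_h\min\{1,|x-y|/|x|\}^\beta .
\]
In particular $\psi\in H^{\alpha/2}$. Since $|c-\check c|\le2$, Young's inequality gives
\[
\partial c\,\partial\psi\ge\bar\rho\,\partial c\,(\partial c-\partial\check c)-2|\partial c||\partial\rho|\ge-\tfrac12\bar\rho\,(\partial\check c)^2-2(\partial\rho)^2/\bar\rho .
\]
Integrating against $|x-y|^{-n-\alpha}$ and using symmetry, we get $\E_0(c,\psi)\ge-C_hZ$. Thus the terms with $\eta$ in \eqref{Weq} contribute at least $-C_h\eta Z$ to \eqref{Xeq}.

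\emph{Step 4: conclusion.} By \eqref{Xeq}, \eqref{main} and Step 3, $X'+\gamma_0Q\le o(1)r_l^{n-\alpha}$. For $R\ge1$, the region $|x|>Rr_l$ contributes at most $Cr_l^{n+2}/R$ to $X$, since $N=n+3$. So \eqref{hardy} gives
\[
Q\ge(Rr_l)^{-\sigma}\big(X-Cr_l^{n+2}/R\big).
\]
As $X(0)=0$, it follows that $X(t)\le Cr_l^{n+2}(R^{-1}+o(1)R^\sigma)$ for all $t$. Since $R$ is arbitrary,
\[
r_l^{-n-2}\int_{A_l}|\nabla w|^2=o(1)\qquad\text{uniformly in }t\text{ and }l.
\]
Finally, rescale $A_l$ to $A$. For any $\varphi\in C_0^\infty(A)$,
\[
\Big|\int v\chi_i\Big|\le2\|\chi_i-\varphi\|_1+\|\nabla\varphi\|_2\|\nabla w\|_{L^2(A)},
\]
so $\int v\chi_i=o(1)$. Also $\int\bar c\chi_i=|S_i|u_i^l+o(1)$. This proves the proposition.
\end{proof}

We can now finish the proof of Theorem~\ref{T2}. Lemma~\ref{relay}(a) applies to $u^0$ and gives a time $s^0$. Suppose that $u^j$ satisfies the conclusion of that lemma with $s=s^j$. By Proposition~\ref{cmp}, the input $p$ of $u^{j+1}$ satisfies (b) with $s_0=s^j/\tau\ge T$. So the conclusion holds for $u^{j+1}$, with some $s^{j+1}\in(s^j/\tau,\,s^j/\tau+2)$.

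The times $T_j=\tau^js^j$ therefore satisfy $0<T_{j+1}-T_j<2\tau^{j+1}$, and they converge to some $T_*>0$. Moreover,
\[
\av{c(T_j)}_{3j}\ge1-\delta_0\ge\tfrac34\qquad\text{for all }j .
\]
Since $c$ is odd, $c(T_j)$ has mean at least $\frac34$ on one subset of $B_{r_j}$ and at most $-\frac34$ on another. These means are continuous in time. This proves the claim about the oscillation.

Suppose that $\|c\|_{L^\infty(\Omega\times I)}<1$ for an open interval $I\ni T_*$. Then $f'(c)$ is bounded there. Lemma~\ref{lin} gives $\|G_sF\|_{C^\beta(\overline\Omega)}\le Cs^{-(2+\alpha/2+\beta)/\sigma}\|F\|_\infty$ for $\beta\le\delta$, and this is integrable at $s=0$ if $\beta<\alpha/2$. By \eqref{duh}, $c(t)$ is then bounded in $C^\beta(\overline\Omega)$ for $t$ near $T_*$. This contradicts the previous paragraph. Undoing the rescaling of time completes the proof.\qed

\end{document}
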